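\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Qpbar}{\overline{\QQ_p}}
\newcommand{\mug}{{\boldsymbol\mu}}
\newcommand{\Gdiv}{\Gamma^{\mathrm{div}}}
\newcommand{\Gp}{\Gamma^{p\text{-}\mathrm{div}}}
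\newcommand{\GS}{\Gamma^{S\text{-}\mathrm{div}}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Gal}{Gal}

\title[Small points in radical extensions via the different]{Small points in radical extensions:\\ a short proof via the different}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be an algebraic extension of $\QQ$, let $\Gamma\subseteq\FF^\times$ be finitely generated, and let $p$ be a prime. Conti, Del Corso, Plessis and Terracini recently found conditions on $\FF$ under which $\FF(\Gp)\setminus\Gdiv$ has the Bogomolov property. We give a short proof of their theorem which uses only textbook facts on heights and on the different of a local field. Neither $p$-adic Lie groups nor Sen's theorem are needed. The proof allows infinite tame ramification, and therefore gives R\'emond's conjecture for the division points of $\Gamma$ at an arbitrary finite set of primes.
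\end{abstract}
\maketitle

\section*{Introduction}

Let $h$ be the absolute logarithmic Weil height on $\Qbar$. In the terminology of E.~Bombieri and U.~Zannier \cite{BZ}, a subset of $\Qbar$ has the \emph{Bogomolov property}, or property (B), if the non-zero values of $h$ on it stay away from $0$. Number fields have this property. So do their abelian extensions, by the work of F.~Amoroso with R.~Dvornicich \cite{AD} and with U.~Zannier \cite{AZ}.

Fields generated by radicals behave differently, because $h(\gamma^{1/n})=h(\gamma)/n$. For a subgroup $\Gamma$ of $\Qbar^\times$, let $\Gdiv$ be the group of all $\alpha$ with $\alpha^n\in\Gamma$ for some $n\geq1$. We write $\Gp$ (resp.\ $\GS$) for the subgroup obtained by requiring $n$ to be a power of the prime $p$ (resp.\ a product of powers of primes in the set $S$). According to the following special case of \cite[Conjecture 3.4]{Remond}, these radicals account for all the small points of the field they generate.

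\begin{conjecture}[R\'emond]\label{conj}
If $\KK$ is a number field and $\Gamma\subseteq\KK^\times$ is finitely generated, then $\KK(\Gdiv)\setminus\Gdiv$ has property \textup{(B)}.
\end{conjecture}

The first results in positive rank are due to F.~Amoroso \cite{Amoroso} and A.~Plessis \cite{Plessis}. They concern the subfield $\KK(\Gp)$, with $\Gamma$ cyclic and under restrictions on $p$. A.~Conti, I.~Del Corso, A.~Plessis and L.~Terracini then proved a general criterion, in which the base field may have infinite degree.

\begin{theorem}[{\cite[Theorem 5.1]{CDPT}}]\label{thm:CDPT}
Let $p$ be a prime, $\FF$ a subfield of $\Qbar$, and $\Gamma$ a finitely generated subgroup of $\FF^\times$. The set $\FF(\Gp)\setminus\Gdiv$ has property \textup{(B)} as soon as the following conditions hold:
\begin{itemize}
\item[a)] there is a number field $\KK\subseteq\FF$ such that $\FF/\KK$ is Galois;
\item[b)] for each finite extension $\FF'$ of $\FF$, the set $\FF'\setminus\Gdiv$ has property \textup{(B)};
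\item[c)] for some embedding $\iota\colon\Qbar\into\Qpbar$, the closure of $\iota(\FF)$ is discretely valued.
\end{itemize}
\end{theorem}

The purpose of this paper is to give a short and self-contained proof of Theorem~\ref{thm:CDPT}. Condition c) says that the ramification indices at $\iota$ of the number fields in $\FF$ are bounded. Our argument only sees their $p$-parts, so it proves a little more.

\begin{theorem}\label{thm:main}
Theorem~\ref{thm:CDPT} holds with \textup{c)} replaced by the weaker condition
\begin{itemize}
\item[c$'$)] for some embedding $\iota\colon\Qbar\into\Qpbar$, the exponent of $p$ in the ramification index of $\QQ_p(\iota(\EE))/\QQ_p$ is bounded as $\EE$ runs over the number fields in $\FF$.
\end{itemize}
\end{theorem}

Note that c$'$) passes to any finite extension $\FF(\theta)$. Indeed, every number field in $\FF(\theta)$ lies in $\EE(\theta)$ for some number field $\EE\subseteq\FF$, and $[\EE(\theta):\EE]\leq[\QQ(\theta):\QQ]$.

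\subsection*{Consequences of the main theorem}
In \cite[Theorem 0.4]{CDPT}, the criterion is iterated over a finite set $S$ of primes. To preserve c) along the way, $\Gamma$ is assumed there to consist of units at a place above each prime of $S$, with one possible exception. With c$'$), this assumption can be dropped.

\begin{theorem}\label{thm:S}
Let $S$ be a finite set of primes. Suppose that $\FF$ and $\Gamma$ satisfy \textup{a)} and \textup{b)}, and that \textup{c$'$)} holds for every $p\in S$. Then $\FF'(\GS)\setminus\Gdiv$ has property \textup{(B)} whenever $\FF'/\FF$ is finite.
\end{theorem}

\begin{proof}
The groups $\Gp$ with $p\in S$ generate $\GS$ over $\Gamma$. By induction, it is therefore enough to check that, for $p\in S$, the field $\LL=\FF(\Gp)$ satisfies a), b), and c$'$) at every $\ell\in S\setminus\{p\}$.

Enlarge $\KK$ so that it contains $\Gamma$. Then $\LL/\KK$ is Galois, which is a). A finite extension of $\LL$ lies in $(\FF\KK')(\Gp)$ for some finite Galois extension $\KK'/\KK$, so b) follows from Theorem~\ref{thm:main} for $\FF\KK'$. Finally, a number field in $\LL$ lies in a Galois extension of $p$-power degree of a number field in $\FF(\mug_p)$. Such an extension multiplies ramification indices by powers of $p$, so $\LL$ inherits c$'$) at $\ell$ from $\FF(\mug_p)$.
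\end{proof}

\begin{cor}\label{cor:S}
Let $\KK$ be a number field, $\Gamma\subseteq\KK^\times$ a finitely generated group, and $\mug$ the group of all roots of unity. For every finite set $S$ of primes, $\KK(\mug,\GS)\setminus\Gdiv$ has property \textup{(B)}.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:S} to the field $\FF$ generated over $\KK$ by the roots of unity of order prime to all $p\in S$. It is Galois over $\KK$ and unramified above $S$. Each finite extension of $\FF$ is abelian over a number field, and such fields have property (B) by \cite[Theorem 1.1]{AZ}.
\end{proof}

This covers in particular the case $\Gamma=\langle p,q\rangle$ and $S=\{p,q\}$, which is left open in the introduction of \cite{CDPT}.

\subsection*{Outline of the paper}
As in \cite{CDPT}, we show that the small points of $\FF(\Gp)$ lie in $\FF'^{\times}\cdot\Gdiv$ for a single finite extension $\FF'/\FF$, and we conclude with a lemma of R\'emond. The difference is in the first step. In \cite{CDPT} it rests on a theorem of Conti, Piras and Terracini on $p$-adic Lie extensions \cite[Theorem 3.2]{CPT}, which in turn relies on a version of Sen's theorem \cite{Sen}. To apply it, one has to determine the Kummer structure of the global and local towers, compute normal closures of decomposition groups, identify a Lie filtration, and prove that the local tower is eventually totally ramified. A descent along the tower follows.

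We do not study the tower at all. We expand a small point $\alpha$ as a sum of linearly independent radicals, divide by one of them, and work in the splitting field of the quotients. If $p^n$ is their exponent modulo the base field, this splitting field contains $\mug_{p^n}$. For large $n$, a comparison of differents then yields an automorphism $\sigma$ of order $p$ which is $p$-adically close to the identity. We need no information on which automorphism it is. Smallness of $h(\alpha)$ and linear independence force $\sigma$ to fix all the generators of the field, a contradiction.

Section~\ref{sec:heights} contains two lemmas on heights and Section~\ref{sec:radical} two lemmas of Galois theory. The automorphism $\sigma$ is constructed in Section~\ref{sec:local}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

The idea of bounding heights by means of a deeply ramified automorphism comes from \cite{AD,AZ,Habegger}, and was brought to radical extensions in \cite{Amoroso}. Other borrowed ideas are credited where they occur, and are proved in full.

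\subsection*{Notation}
The prime $p$ is fixed from now on, and may equal $2$.
\begin{itemize}
\item[--] $\mug_n$ is the group of $n$-th roots of unity, and $\mug_{p^\infty}=\bigcup_n\mug_{p^n}$.
\item[--] $\KK,\EE,\FF,\dots$ are subfields of $\Qbar$, and $K,L,\dots$ are fields of characteristic $0$.
\item[--] $\Delta^n$ is the group of $n$-th powers of an abelian group $\Delta$.
\item[--] $v$ is the valuation of $\Qpbar$, normalized by $v(p)=1$.
\item[--] For finite extensions $K\subseteq L$ of $\QQ_p$, we write $d(L/K)$ for the value of $v$ on a generator of the different of $L/K$, and $d(K)=d(K/\QQ_p)$.
\end{itemize}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminary results on heights}\label{sec:heights}

A weak congruence at many places gives a height bound once it is raised to a power of $p$. This device is that of \cite[Lemma 2.1]{ADZ}.

\begin{lemma}\label{lem:height}
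Let $b,t$ be positive integers, $\MM$ a number field, and $u\in\MM^\times\setminus\mug_{p^\infty}$. Suppose that $v(\iota(u)-1)\geq p^{-b}$ for at least $[\MM:\QQ]/t$ embeddings $\iota\colon\MM\into\Qpbar$. Then $h(u)\geq p^{1-b-2t}\log p$.
\end{lemma}

\begin{proof}
If $v(y-1)>0$, the binomial formula gives
\[ v(y^p-1)\geq\min\{p\,v(y-1),\ 1+v(y-1)\}. \]
Taking $p$-th powers $b$ times thus raises the lower bound $p^{-b}$ to $1$, and each further step adds $1$. With $q=p^{b+2t-1}$, we get $v(\iota(u)^q-1)\geq2t$ for the given embeddings. Now $u^q\neq1$, and these embeddings contribute at least $2\log p$ to the height of $(u^q-1)^{-1}$. Hence
\[ 2\log p\leq h(u^q-1)\leq q\,h(u)+\log 2\leq q\,h(u)+\log p. \qedhere\]
\end{proof}

The next lemma is due to R\'emond; see \cite[Corollary 2.3]{Pottmeyer}.

\begin{lemma}\label{lem:Remond}
Let $\Gamma\subseteq\FF^\times$ be finitely generated. If $\FF\setminus\Gdiv$ has property \textup{(B)}, so does $(\FF^\times\cdot\Gdiv)\setminus\Gdiv$.
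\end{lemma}

\begin{proof}
As $\Gdiv$ contains all roots of unity, there is $c>0$ with $h\geq c$ on $\FF^\times\setminus\Gdiv$. Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$, and fix a positive integer $Q$ with $\sum_jh(\gamma_j)\leq cQ/2$.

Let $\alpha=\beta\delta\notin\Gdiv$, where $\beta\in\FF^\times$ and $\delta^m=\prod_j\gamma_j^{k_j}$ with $m\geq 1$. Dirichlet's approximation theorem gives integers $1\leq q\leq Q^r$ and $l_j$ with $|qk_j/m-l_j|\leq1/Q$ for all $j$. Then $\gamma=\prod_j\gamma_j^{l_j}$ satisfies $h(\gamma\delta^{-q})\leq c/2$. The element $\beta^q\gamma=\alpha^q\cdot\gamma\delta^{-q}$ lies in $\FF^\times\setminus\Gdiv$, so $c\leq q\,h(\alpha)+c/2$. Thus $h(\alpha)\geq c/(2Q^r)$.
\end{proof}

\section{Preliminaries on sums of radicals}\label{sec:radical}

\begin{remark}\label{rem:basic}
Let $\Delta\subseteq\overline K^\times$ be a finitely generated group.
\begin{enumerate}
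\item If $\Delta$ has rank less than $s$, then it can be generated by $s$ elements, because its torsion subgroup is cyclic.
\item If $\Delta$ is generated by $s$ elements and $\Delta^{p^n}\subseteq K$, then $[K(\Delta):K]\leq p^{ns}$.
\item If $\Delta^{p^n}\subseteq K$, $\mug_{p^n}\subseteq\Delta$ and $\mug_p\subseteq K$, then $K(\Delta)/K$ is Galois. Its degree is a power of $p$, since this is true of $K(\mug_{p^n})/K$ and of the Kummer extension $K(\Delta)/K(\mug_{p^n})$.
\end{enumerate}
\end{remark}

The following computation appears in the proof of \cite[Lemma 2.4]{CDPT}.

\begin{lemma}\label{lem:orderp}
Let $L$ be a field containing $\mug_{2p}$, and $\sigma$ an automorphism of $L$ of order $p$ fixing $\mug_{2p}$ pointwise. If $x\in L^\times$ and $\zeta=\sigma(x)/x$ lies in $\mug_{p^\infty}$, then $\zeta\in\mug_p$.
\end{lemma}

\begin{proof}
On the finite cyclic group generated by $\zeta$ and $\mug_{2p}$, the map $\sigma$ is the $a$-th power for some integer $a=1+2pb$. From $\sigma^p(x)=x$ we get $\zeta^{1+a+\dots+a^{p-1}}=1$. Modulo $p^2$, this exponent is congruent to $\sum_{j=0}^{p-1}(1+2pbj)\equiv p$. Hence $\zeta^p=1$.
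\end{proof}

We now describe the field in which the main argument takes place.

\begin{lemma}\label{lem:radicals}
Assume $\mug_{2p}\subseteq K$. Let $\eta_0=1,\eta_1,\dots,\eta_m\in\overline K$ be linearly independent over $K$, and suppose that $\eta_i^{p^n}\in K$ for all $i$, with $n\geq1$ the least non-negative integer having this property. Let $L$ be the Galois closure of $K(\eta_1,\dots,\eta_m)$ over $K$, and $\Delta$ the group generated by $\mug_{p^n}$ and the $\eta_i$. Then:
\begin{itemize}
\item[a)] $L=K(\Delta)$;
\item[b)] if $\Delta$ is generated by $s$ elements, then $\Gal(L/K)$ has at most $p^s$ elements of order $p$;
\item[c)] if $\beta=\sum_{i=0}^m a_i\eta_i$ with all $a_i\in K^\times$, and $\sigma\in\Gal(L/K)$ has order $p$, then $\sigma\tau(\beta)/\tau(\beta)\notin\mug_{p^\infty}$ for some $\tau\in\Gal(L/K)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) All the quotients $\tau(\eta_i)/\eta_i$ with $\tau\in\Gal(L/K)$ lie in $\mug_{p^n}$, so $L\subseteq K(\Delta)$. By minimality of $n$, one of them has order exactly $p^n$, so $\Delta\subseteq L$.

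b) By Lemma~\ref{lem:orderp}, an element of order $p$ multiplies each generator of $\Delta$ by a $p$-th root of unity. It is determined by these $s$ roots of unity.

c) The conjugates of the $\eta_i$ generate $L$, so there is $\tau$ such that $\sigma$ moves one of the $\tau(\eta_i)$. By Lemma~\ref{lem:orderp}, $\sigma\tau(\eta_i)=\omega_i\tau(\eta_i)$ with $\omega_i\in\mug_p\subseteq K$. Since $\omega_0=1$, the $\omega_i$ are not all equal. If $\zeta=\sigma\tau(\beta)/\tau(\beta)$ were in $\mug_{p^\infty}$, the same lemma would give $\zeta\in K$. Then
\[ \sum_{i=0}^m a_i(\omega_i-\zeta)\,\tau(\eta_i)=0 \]
would be a non-trivial $K$-linear relation among the $\tau(\eta_i)$, which is impossible.
\end{proof}

\section{An automorphism close to the identity}\label{sec:local}

All fields in this section are finite extensions of $\QQ_p$ inside $\Qpbar$. We prove the following statement.

\begin{proposition}\label{prop:local}
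Let $K$ contain $\mug_p$, let $D\geq d(K)$ be an integer, and put $N=D+6$. Let $\Delta\subseteq\Qpbar^\times$ be a group generated by $s$ elements, with $\mug_{p^n}\subseteq\Delta$ and $\Delta^{p^n}\subseteq K$ for some $n\geq N$. Set $L=K(\Delta)$. Then there is $\sigma\in\Gal(L/K)$ of order $p$ such that
\begin{equation}\label{eq:close}
v\bigl(\sigma(x)/x-1\bigr)\geq p^{-Ns}\qquad\text{for all }x\in L^\times.
\end{equation}
\end{proposition}

We need these standard properties of the different; see \cite[Chapter III, \S\S4 and 6, and Chapter IV, \S\S1 and 4]{Serre}.
\begin{itemize}
\item[(D1)] $d(L)=d(K)+d(L/K)\geq d(K)$ for $K\subseteq L$.
\item[(D2)] The rings of integers satisfy $\OO_L=\OO_K[x]$ for some $x$, and $d(L/K)=v(f'(x))$, where $f$ is the minimal polynomial of $x$ over $K$.
\item[(D3)] If $L/K$ is Galois with inertia group $I$, and $\pi$ is a uniformizer of $L$, then $d(L/K)=\sum_{\sigma\in I\setminus\{1\}}v(\sigma(\pi)-\pi)$.
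\item[(D4)] $d(\QQ_p(\mug_{p^n}))=n-\frac1{p-1}$ for $n\geq1$.
\item[(D5)] $d(K)\leq1+v(e)$, where $e$ is the ramification index of $K/\QQ_p$.
\end{itemize}

The point is that arbitrary $p^m$-th roots produce a different hardly larger than the one in (D4). Bounds of this shape, and the Krasner-type method of proof, go back to J.-M.~Fontaine \cite{Fontaine}. For radicals, a direct argument is available.

\begin{lemma}\label{lem:different}
Let $m\geq0$. If $L$ is generated over $K$ by $p^m$-th roots of elements of $K$, then $d(L/K)\leq m+3$.
\end{lemma}

\begin{proof}
The group $K^\times$ is generated by the units and a uniformizer. By (D1), we may thus enlarge $L$ and assume that it is the splitting field of finitely many polynomials $X^{p^m}-a$ with $a\in K$ and $0\leq v(a)\leq1$. We may also assume $L\neq K$.

Take $x$ and $f$ as in (D2), and choose $\sigma\neq1$ in $\Gal(L/K)$ with $v(\sigma(x)-x)$ maximal. This $\sigma$ moves a root $y$ of one of the polynomials $X^{p^m}-a$. Write $y=g(x)$ with $g\in\OO_K[X]$, and put $w=(1+p^2)y$. Since $\sigma(y)/y$ is a root of unity other than $1$, we have $v(\sigma(y)-y)\leq v(y)+1$. Therefore
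\[ v\bigl(g(\sigma(x))-w\bigr)\leq v(y)+1<v(y)+2=v\bigl(g(x)-w\bigr). \]
Splitting $g-w$ into linear factors over $\Qpbar$, we find a root $z$ of it such that $v(\sigma(x)-z)<v(x-z)$. Then $v(\sigma(x)-x)<v(x-z)$, and by the choice of $\sigma$,
\[ 0\leq v(\tau(x)-x)<v(x-z)\qquad\text{for all }\tau\neq1\text{ in }\Gal(L/K). \]
So $z$ is integral and $v(z-\tau(x))=v(x-\tau(x))$ for $\tau\neq1$. This gives
\[ v(f(z))=v(z-x)+v(f'(x))\geq d(L/K). \]
On the other hand, $g^{p^m}-a$ vanishes at $x$, so the monic polynomial $f$ divides it in $\OO_K[X]$. Evaluating at $z$, we obtain
\[ v(f(z))\leq v(w^{p^m}-a)=v(a)+v\bigl((1+p^2)^{p^m}-1\bigr)=v(a)+m+2\leq m+3. \qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By Remark~\ref{rem:basic}, $L/K$ is Galois of $p$-power degree, and the subfield $L'=K(\Delta^{p^N})$ satisfies $[L:L']\leq p^{Ns}$. Lemma~\ref{lem:different} with $m=n-N$ gives
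\[ d(L')\leq D+(n-N)+3=n-3, \]
whereas $d(L)\geq n-1$ by (D4). Hence $d(L/L')\geq2$.

Let $I$ be the inertia group of $L/L'$ and $\pi$ a uniformizer of $L$. The number $|I|\,v(\pi)$ is the valuation of a uniformizer of $L'$, so it is at most $1$. By (D3),
\[ \sum_{\sigma\in I\setminus\{1\}}v\bigl(\sigma(\pi)/\pi-1\bigr)\geq d(L/L')-|I|\,v(\pi)\geq1. \]
The sum has fewer than $p^{Ns}$ terms. So some $\sigma\in I\setminus\{1\}$ satisfies the inequality in \eqref{eq:close} for $x=\pi$.

Every unit of $L$ is a series $\sum_{i\geq0}c_i\pi^i$ whose coefficients are Teichm\"uller representatives, and these are fixed by $I$. The inequality therefore holds for units, and by multiplicativity on all of $L^\times$. Finally, \eqref{eq:close} passes from $\sigma$ to its powers, one of which has order $p$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first locate the small points over a number field, with constants that do not depend on its degree.

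\begin{proposition}\label{prop:global}
Let $D,k,s$ be positive integers, and set
\[ N=D+6,\qquad \varepsilon=p^{-Ns-2kp^s}\log p. \]
Let $\EE$ be a number field containing $\mug_{2p}$, such that $d(\QQ_p(\iota(\EE)))\leq D$ for at least $[\EE:\QQ]/k$ embeddings $\iota\colon\EE\into\Qpbar$. Let $\Gamma\subseteq\EE^\times$ be a subgroup of rank less than $s$. Then every $\alpha\in\EE(\Gp)^\times$ with $h(\alpha)<\varepsilon$ can be written as
\[ \alpha=\delta\sum_{i=0}^m a_i\eta_i,\qquad\text{with } a_i\in\EE,\quad \delta,\eta_i\in\Gp,\quad \eta_i^{p^N}\in\EE. \]
\end{proposition}

\begin{proof}
The group $\Gp$ spans $\EE(\Gp)$ as an $\EE$-vector space, so it contains a basis. Expand $\alpha$ in this basis, and let $\delta$ be a basis vector which occurs in the expansion. Then
\[ \beta:=\alpha/\delta=\sum_{i=0}^m a_i\eta_i, \]
where $a_i\in\EE^\times$, and $\eta_0=1,\eta_1,\dots,\eta_m\in\Gp$ are linearly independent over $\EE$. Let $n\geq0$ be minimal with $\eta_i^{p^n}\in\EE$ for all $i$. We assume $n>N$ and derive a contradiction.

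Let $\MM$ be the Galois closure of $\EE(\eta_1,\dots,\eta_m)$ over $\EE$. By Lemma~\ref{lem:radicals}~a), $\MM=\EE(\Delta)$, where $\Delta\subseteq\Gp$ is generated by $\mug_{p^n}$ and the $\eta_i$. By Remark~\ref{rem:basic}, $\Delta$ can be generated by $s$ elements.

At least $[\MM:\QQ]/k$ embeddings $\iota\colon\MM\into\Qpbar$ satisfy $d(\QQ_p(\iota(\EE)))\leq D$. For each of them, apply Proposition~\ref{prop:local} to $\QQ_p(\iota(\EE))$ and $\iota(\Delta)$. The local Galois group embeds in $\Gal(\MM/\EE)$ by restriction, so we obtain an element $\sigma\in\Gal(\MM/\EE)$ of order $p$, depending on $\iota$, such that
\begin{equation}\label{eq:global}
v\bigl(\iota(\sigma(x)/x)-1\bigr)\geq p^{-Ns}\qquad\text{for all }x\in\MM^\times.
\end{equation}
By Lemma~\ref{lem:radicals}~b) and the pigeonhole principle, a single $\sigma$ of order $p$ satisfies \eqref{eq:global} for at least $[\MM:\QQ]/(kp^s)$ embeddings.

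Lemma~\ref{lem:radicals}~c) provides $\tau\in\Gal(\MM/\EE)$ with $u=\sigma\tau(\beta)/\tau(\beta)\notin\mug_{p^\infty}$. By \eqref{eq:global} with $x=\tau(\beta)$, Lemma~\ref{lem:height} applies with $b=Ns$ and $t=kp^s$, and gives $h(u)\geq p\varepsilon$.

Now extend $\sigma$ and $\tau$ to $\Qbar$. A power of $\delta$ lies in $\EE$, so $\sigma\tau(\delta)/\tau(\delta)$ is a root of unity. Hence
\[ h(u)=h\bigl(\sigma\tau(\alpha)/\tau(\alpha)\bigr)\leq2h(\alpha)<2\varepsilon, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:CDPT} and~\ref{thm:main}]
Since c) implies c$'$), we assume a), b) and c$'$). These conditions persist if we replace $\FF$ by $\FF(\mug_{2p})$ and $\KK$ by $\KK(\Gamma,\mug_{2p})$, so we may suppose that $\KK$ contains $\Gamma$ and $\mug_{2p}$. By c$'$) and (D5), there is a positive integer $D$ with $d(\QQ_p(\iota(\EE)))\leq D$ for all number fields $\EE\subseteq\FF$. Put $k=[\KK:\QQ]$ and $s=1+\operatorname{rank}\Gamma$, take $N$ and $\varepsilon$ as in Proposition~\ref{prop:global}, and set
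\[ \Lambda=\{\eta\in\Gp \mid \eta^{p^N}\in\FF\},\qquad \FF'=\FF(\Lambda). \]
By Remark~\ref{rem:basic}, each finitely generated subgroup of $\Lambda$ generates an extension of $\FF$ of degree at most $p^{Ns}$. Thus $[\FF':\FF]\leq p^{Ns}$.

Let $\alpha\in\FF(\Gp)^\times$ have height less than $\varepsilon$. Choose a number field $\EE$ with $\KK\subseteq\EE\subseteq\FF$ and $\alpha\in\EE(\Gp)$. There are $[\EE:\QQ]/k$ embeddings $\rho\colon\EE\into\Qbar$ over $\KK$. Their images lie in $\FF$, because $\FF/\KK$ is Galois, so they all satisfy $d(\QQ_p(\iota\rho(\EE)))\leq D$. Proposition~\ref{prop:global} now shows that $\alpha\in\FF'^\times\cdot\Gp$.

Consequently, a non-zero element of $\FF(\Gp)\setminus\Gdiv$ either has height at least $\varepsilon$ or belongs to $(\FF'^\times\cdot\Gdiv)\setminus\Gdiv$. The latter set has property (B) by b) and Lemma~\ref{lem:Remond}.
\end{proof}

\end{document}
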